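\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\IC{{\mathbb C}}
\def\IN{{\mathbb N}}
\def\IF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\bA{{\bf A}}
\def\bK{{\bf K}}
\def\bT{{\bf T}}
\def\ba{{\bf a}}
\def\ep{\varepsilon}

\begin{document}
\title{Local reflexivity and the preservation of all matricial ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
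\maketitle

\begin{abstract}
An operator $T$ has the {\bf Smith-Ward property} if a single compact perturbation of $T$ has, for every $q$, the same $q$-matricial range as the image of $T$ in the Calkin algebra. If $C^*(1,T)$ is locally reflexive, then $T$ and all its direct summands have this property. Exactness, which implies local reflexivity, is determined by countably many norm conditions on finite dimensional subspaces. We prove that local reflexivity has no such description. We construct matrices $T_t$, indexed by the finite sequences $t$ of positive integers, such that $\bigoplus_{t\in\cT}T_t$ generates a locally reflexive C*-algebra for every tree $\cT$ without infinite branches, while the direct sum along any infinite branch fails the Smith-Ward property. Consequently, the contractions generating a locally reflexive C*-algebra form a complete coanalytic set. We also show that two separable C*-algebras can have the same finite dimensional operator subspaces, up to arbitrarily small distortion, although only one of them is locally reflexive, and that there is no universal separable locally reflexive C*-algebra.
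\end{abstract}

AMS Classification. 47A12, 46L05, 46L07, 03E15, 20F06

Keywords. Essential matricial range, Smith-Ward problem, local reflexivity, coanalytic set, small cancellation group.

\section{Introduction}

Let $\cH$ be a separable infinite dimensional Hilbert space, and let $\pi$ be the quotient map of $\cB(\cH)$ onto the Calkin algebra $\cB(\cH)/\cK(\cH)$. For an $m$-tuple $\bA=(A_1,\dots,A_m)$ in a unital C*-algebra $\cA$, the {\bf joint $q$-matricial range} is
$$W^q(\bA)=\{(\Phi(A_1),\dots,\Phi(A_m)):\ \Phi:\cA\to M_q \hbox{ is unital and completely positive}\}.$$
Li, Paulsen and Poon \cite{LPP}, extending theorems of Smith and Ward \cite{SW} and of M\"uller \cite{M}, showed that for every $\bA\in\cB(\cH)^m$ and every $N$ there is $\bK\in\cK(\cH)^m$ with
\begin{equation}\label{sw}
W^q(\bA+\bK)=W^q(\pi(\bA))
\end{equation}
for $q\le N$. We say that $\bA$ has the {\bf Smith-Ward property} if one $\bK$ satisfies (\ref{sw}) for all $q$. Paulsen \cite{P} found tuples without this property, and Scherer \cite{Sc} recently found a single operator without it; see also \cite{Ha}. One would therefore like to know when all the matricial ranges can be preserved at once.

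The standard general condition is due to Effros and Haagerup \cite{EH}. A unital C*-algebra $\cA$ is {\bf locally reflexive} if, for every finite dimensional operator system in $\cA^{**}$, the inclusion is a point-weak* limit of unital completely positive maps into $\cA$. Equivalently, every self-adjoint tuple $\bT$ in $\cA^{**}$ is a weak* limit of self-adjoint tuples $\bA$ in $\cA$ satisfying
$$W^q(\bA)\subseteq W^q(\bT)\qquad\hbox{for all } q.$$
If $C^*(1,T)$ is locally reflexive, then every {\bf direct summand} of $T$, by which we mean its restriction to an infinite dimensional reducing subspace, has the Smith-Ward property.

The definition quantifies over the bidual and is hard to test. Kirchberg \cite{K1} proved that separable exact C*-algebras are exactly the subquotients of the CAR algebra, and that exact C*-algebras are locally reflexive. He asked in \cite{K2} whether the converse of the last statement holds. This would have given a concrete test, since exactness is a property of finite dimensional subspaces \cite{Pi}. The converse holds for uniform Roe algebras \cite{Sa} and for the reduced C*-algebras of certain wreath products \cite{DD}, but Zhao and Dong \cite{ZD2} have just shown that it fails in general. This leaves open whether some weaker finite dimensional or approximation property characterizes local reflexivity.

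In this paper, we show that there is none. Give the unit ball of $\cB(\cH)$ the strong* topology, which is Polish. The contractions that generate an exact C*-algebra form a Borel set. We prove the following.
\begin{itemize}
\item[(1)] The contractions $T$ for which $C^*(1,T)$ is locally reflexive form a complete coanalytic set. No Borel set, and indeed no analytic set, lies between this set and the set of contractions all of whose direct summands have the Smith-Ward property (Theorem \ref{coan}).
\item[(2)] Local reflexivity of a separable C*-algebra is not determined by its finite dimensional operator subspaces (Theorem \ref{nonlocal}).
\item[(3)] No separable locally reflexive C*-algebra has all the others as subquotients (Proposition \ref{nouniv}).
\end{itemize}
Thus no condition built from countably many norm inequalities can replace exactness in Kirchberg's question.

The proofs use a family of small cancellation groups $\Gamma_I$, $I\subseteq\IN$, obtained from a refinement of Osajda's construction \cite{Os}. The group $\Gamma_I$ has one relator graph for each $m\in I$. We show that every $C_r^*(\Gamma_I)$ is locally reflexive, and that deleting large relators can hardly increase matrix norms, uniformly in the size of the matrices. It follows that the bundle of these algebras over a closed set $\cF\subseteq 2^{\IN}$ is locally reflexive exactly when every $I\in\cF$ contains all nearby members of $\cF$ (Theorem \ref{field}). This condition can encode the absence of infinite branches in a tree. The first non-exact locally reflexive algebra is that of \cite{ZD2}; we do not use that example, because we need the whole family together with the comparison between its members.

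We write $\odot$ and $\otimes$ for the algebraic and the minimal tensor product, and ucp for unital completely positive. Representations of unital algebras are unital.

\section{Some basic results}

The following facts are from \cite{EH}; see also \cite[Chapter 9]{BO}. The condition in (c) is property C$''$ of \cite{AB}.

\begin{theorem}\label{eh}
Let $\cA$ be a unital C*-algebra.
\begin{itemize}
\item[{\rm (a)}] Local reflexivity passes to C*-subalgebras, quotients, finite direct sums and the algebras $M_n(\cA)$.
\item[{\rm (b)}] If $\cA$ is locally reflexive and $\cJ$ is a closed ideal, then the inclusion of any finite dimensional operator system in $\cA/\cJ$ has a ucp lifting to $\cA$.
\item[{\rm (c)}] $\cA$ is locally reflexive if and only if the natural map $\cA^{**}\odot\cC\to(\cA\otimes\cC)^{**}$ is contractive for the minimal norm, for every separable unital C*-algebra $\cC$.
\end{itemize}
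\end{theorem}

Recall that $W^q(\bT)\subseteq W^q(\bA)$ for all $q$ if and only if $A_j\mapsto T_j$ extends to a ucp map between the operator systems they span \cite{Ar}. So (a) and (b) show that all direct summands of $T$ have the Smith-Ward property when $C^*(1,T)$ is locally reflexive.

Let $\sigma,\rho$ be commuting representations of $\cA$ and $\cC$, and let $\bar\sigma$ be the normal extension of $\sigma$ to $\cA^{**}$. Call a vector $\xi$ {\bf tame} if the functional
$$x\otimes b\mapsto\la\bar\sigma(x)\rho(b)\xi,\xi\ra$$
is bounded for the minimal norm on $\cA^{**}\odot\cC$. This depends only on the restriction of the functional to $\cA\odot\cC$.

\begin{lemma}\label{tame}
\begin{itemize}
\item[{\rm (a)}] The tame vectors form a closed subspace, invariant under $\sigma$ and $\rho$. All vectors are tame if and only if $x\otimes b\mapsto x\rho(b)$ is contractive for the minimal norm on $\sigma(\cA)''\odot\cC$.
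\item[{\rm (b)}] $\cA$ is locally reflexive if and only if, for every separable unital $\cC$, all vectors in all representations of $\cA\otimes\cC$ are tame.
\item[{\rm (c)}] If $\cN$ is an injective von Neumann algebra with $\sigma(\cA)\subseteq\cN$ and $\rho(\cC)\subseteq\cN'$, then all vectors are tame.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Let $\Pi=\bar\sigma\cdot\rho$. A positive functional that is bounded for the minimal norm has a GNS representation that is contractive for that norm. Hence $\xi$ is tame if and only if $\|\Pi(y)\xi\|\le C\|y\|_{\min}$ for some $C$ and all $y$, and then one can take $C=\|\xi\|$. This proves (a), since $\sigma(\cA)''$ is a direct summand of $\cA^{**}$. Part (b) restates Theorem \ref{eh}(c). For (c), an injective von Neumann algebra is semidiscrete \cite{Co}, so multiplication on $\cN\odot\cN'$ is contractive for the minimal norm; see \cite[Chapters 3 and 9]{BO}. \qed

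\medskip
Let $u$ be a unitary representation of a countable group $\Gamma$, and let $\cL$ be an abelian von Neumann algebra invariant under the automorphisms $\alpha_g={\rm Ad}\,u_g$. Let $\cN$ be the von Neumann algebra generated by $\cL$ and $u(\Gamma)$. Call a projection $P\in\cL$ {\bf amenable} if there are maps $\eta_n:\Gamma\to\cL_+$ such that $\sum_g\eta_n(g)=P$ and
\begin{equation}\label{reiter}
P\alpha_s(P)\sum_{g\in\Gamma}|\alpha_s(\eta_n(g))-\eta_n(sg)|\to0\quad\hbox{strongly, for every } s\in\Gamma.
\end{equation}
The next lemma is a local form of standard facts on amenable actions \cite{AD}. We denote by $\lambda$ the regular representation $(\lambda_g\xi)(x)=\xi(xg)$ on $\ell_2(\Gamma)$.

\begin{lemma}\label{amen}
Let $P$ be amenable, with central support $c$ in $\cN$. Then $\cN c$ is injective. If $P$ commutes with $u(\Gamma)$, then
$\|\sum_g u_gb_gP\|\le\|\sum_g\lambda_g\otimes b_g\|$
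for every finitely supported family $b_g\in\cN'$.
\end{lemma}

\noindent{\it Proof.} For $X\in\cL'$, put $\Phi_n(X)=\sum_g\eta_n(g)\alpha_g(X)$. These are completely positive contractions from $\cL'$ to $\cL'P$. Let $\Phi$ be a point-weak* cluster point, and let $Q=P\alpha_s(P)$. We have
$$\alpha_s(\Phi_n(X))-\Phi_n(X)=\sum_g\big(\alpha_s(\eta_n(g))-\eta_n(sg)\big)\alpha_{sg}(X),$$
and each $\alpha_{sg}(X)$ commutes with $\cL$. So (\ref{reiter}) gives $Q\alpha_s(\Phi(X))=Q\Phi(X)$. Hence $\Phi(X)$ commutes with $Pu_sP=Qu_s$ and with $\cL$, and therefore lies in $(P\cN P)'=\cN'P$. Moreover $\Phi(X)=XP$ for $X\in\cN'$, and $X\mapsto XP$ is an isomorphism of $\cN'c$ onto $\cN'P$. Since $\cL'$ is injective, so is $\cN'c$, and so is its commutant $\cN c$.

Suppose that $P$ is invariant. On its range, define isometries by $V_n\xi=\sum_g\delta_g\otimes\eta_n(g)^{1/2}\xi$. Let $L_s\delta_g=\delta_{sg}$. By (\ref{reiter}) and the inequality $|a^{1/2}-b^{1/2}|^2\le|a-b|$, we have $(L_s\otimes u_s)V_n-V_nu_s\to0$ strongly. Also $(1\otimes b_g)V_n=V_nb_g$. Thus $\|\sum u_gb_gP\|\le\|\sum L_g\otimes u_gb_g\|$, and the right side equals $\|\sum\lambda_g\otimes b_g\|$ by Fell's absorption principle. \qed

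\medskip
The following permanence property will let us pass to block diagonal operators. For other permanence results, see \cite{ZD1}.

\begin{lemma}\label{cone}
Let $\cA\subseteq\cB(\cH)$ be unital, separable and locally reflexive. Suppose $h=h^*$ commutes with $\cA$ modulo $\cK(\cH)$. Then $\cE=C^*(\cA,h)+\cK(\cH)$ is locally reflexive.
\end{lemma}

\noindent{\it Proof.} Consider a cyclic representation $\sigma\cdot\rho$ of $\cE\otimes\cC$, with $\cC$ separable. On the essential subspace of $\sigma(\cK(\cH))$, the algebra $\sigma(\cE)''$ is of type I and Lemma \ref{tame}(c) applies. So we may assume that $\sigma$ vanishes on $\cK(\cH)$. Then $\sigma(h)$ is central in $\cQ=\sigma(\cE)''$.

Let $p_{n,j}$ be the spectral projections of $\sigma(h)$ for the intervals $[j2^{-n},(j+1)2^{-n})$, and put $\cQ_n=\bigoplus_jp_{n,j}\sigma(\cA)''$. These algebras increase and generate $\cQ$. Each $p_{n,j}$ defines a subrepresentation of $\cA\otimes\cC$. Hence multiplication on $\cQ_n\odot\cC$ is contractive for the minimal norm.

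The Hilbert space is separable, so $\cQ$ has a faithful normal state. The associated generalized conditional expectations $\Phi_n:\cQ\to\cQ_n$ of \cite{AC} are ucp, and $\Phi_n(x)\to x$ strongly for every $x\in\cQ$ by the martingale convergence theorem of Hiai and Tsukada \cite{HT}. Therefore
$$\Big\|\sum_k x_k\rho(b_k)\Big\|\le\sup_n\Big\|\sum_k\Phi_n(x_k)\rho(b_k)\Big\|\le\Big\|\sum_k x_k\otimes b_k\Big\|_{\min}$$
for $x_k\in\cQ$ and $b_k\in\cC$. Now use Lemma \ref{tame}. \qed

\medskip
To pass from tuples to single operators, we use a variant of the construction of Scherer \cite{Sc} and Harris \cite{Ha}. Let $\bA=(A_1,\dots,A_{N-1})$ be self-adjoint contractions, $N\ge2$. Define self-adjoint unitaries
$$V_j=\begin{pmatrix}A_j&(1-A_j^2)^{1/2}\\(1-A_j^2)^{1/2}&-A_j\end{pmatrix}\quad(j<N),\qquad V_N=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
With $E_{ij}$ the matrix units of $M_N$, put
$$D=\sum_{j=1}^NjE_{jj},\qquad G=\sum_{j=1}^NE_{jj}\otimes V_j+\sum_{j=1}^{N-1}(E_{j,j+1}+E_{j+1,j}),\qquad T(\bA)=\frac{D+iG}{N+3}.$$
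Then $T(\bA)$ is a contraction in $M_{2N}(C^*(1,\bA))$, and the construction commutes with direct sums.

\begin{lemma}\label{single}
If $T(\bA)$ has the Smith-Ward property, then the inclusion of $\pi(C^*(1,\bA))$ in the Calkin algebra has a completely positive contractive lifting.
\end{lemma}

\noindent{\it Proof.} The algebra $\cM=C^*(D,G)$ equals $M_N(C^*(V_1,\dots,V_N))$, and contains $C^*(1,\bA)$ in its upper left corner. By hypothesis and Arveson's extension theorem, there is a ucp map $\Psi:\pi(\cM)\to\cB(\cH^{2N})$ such that $\pi\Psi$ fixes $\pi(D)$ and $\pi(G)$. It suffices to show that $\pi\Psi$ is the identity, and then to compress to the corner.

Represent the Calkin algebra faithfully, and write $\pi\Psi\pi(x)=W^*\rho(x)W$ with $W$ an isometry and $\rho$ a representation of $\cM$. We show by induction that $W$ maps the range of $\pi(E_{jj})$ into that of $\rho(E_{jj})$. For $j=1$, this follows from $W^*\rho(D-1)W=\pi(D-1)$ and $D\ge1$.

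Assume it for all indices up to $j$, and let $\xi=\pi(E_{jj})\xi$. Since $E_{jj}G^2E_{jj}$ is a scalar multiple of $E_{jj}$, we have $\|\rho(G)W\xi\|=\|\pi(G)\xi\|=\|W^*\rho(G)W\xi\|$. Hence
\begin{equation}\label{inter}
\rho(G)W\xi=W\pi(G)\xi.
\end{equation}
If $j<N$, apply $\rho(E_{j+1,j+1})$ to obtain $\rho(E_{j+1,j})W\xi=\rho(E_{j+1,j+1})W\pi(E_{j+1,j})\xi$. The left side has norm $\|\xi\|$. So $W\pi(E_{j+1,j})\xi$ is in the range of $\rho(E_{j+1,j+1})$, which completes the induction.

It follows that $\rho(D)W=W\pi(D)$, and that (\ref{inter}) holds for all $\xi$. Thus $\rho(x)W=W\pi(x)$ for all $x\in\cM$, as required. \qed

\section{A family of groups}

Fix finite connected bipartite $6$-regular graphs $X_1,X_2,\dots$ whose girths $\kappa_m\ge100$ increase strictly, and such that ${\rm diam}\,X_m\le2\kappa_m$. The large bipartite Ramanujan graphs $X^{5,q}$ of \cite{LPS} have these properties. A {\bf labelling} by a set $S$ assigns to each edge an orientation and a letter in $S$, so that each path reads a word in $S\cup S^{-1}$. A path is {\bf reduced} if it does not backtrack.

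\begin{lemma}\label{label}
After passing to a subsequence, the graphs $X_m$ have a labelling by a finite set $S$ with the following properties.
\begin{itemize}
\item[{\rm (L1)}] Reduced paths have freely reduced labels.
\item[{\rm (L2)}] The label of a reduced path of length at least $\kappa_m/20$ in $X_m$ is not the label of any other path in $\bigsqcup_{m'} X_{m'}$.
\item[{\rm (L3)}] If two simple paths of length $k\ge1$ in $X_m$ have the same label and different initial vertices, then these vertices are at distance more than $32k$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} A labelling with (L1) and (L2) exists by Osajda's theorem \cite[Theorem 1]{Os}, which applies to graphs of bounded degree with girth tending to infinity and diameter bounded by a multiple of the girth. We refine it by a vertex colouring, found as in \cite{AGHR,Os} with the Lov\'asz local lemma.

Colour the vertices of $X_m$ independently and uniformly with $L$ colours. Consider pairs of simple paths $(v_0,\dots,v_k)$, $(w_0,\dots,w_k)$ with $k\ge1$, $d(v_0,w_0)\le32k$, and $v_i\ne w_i$ for all $i$. The bad event for such a pair is that $v_i$ and $w_i$ have the same colour for every $i$. These equalities divide at least $k+1$ vertices into classes of size at least two, so the probability is at most $L^{-k/2}$.

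A given vertex belongs to at most $2(k+1)6^k6^{32k+1}6^k\le C^k$ pairs of length $k$, where $C=4\cdot6^{35}$. Give each such event the weight $(4C)^{-k}$. The events involving a given vertex then have total weight at most $1/3$. An event of length $k$ involves at most $4k$ vertices, so the product of $1-{\rm weight}$ over the events sharing a vertex with it is at least $\exp(-3k)$. By the local lemma \cite{AS}, all bad events can be avoided if $L\ge(4C)^2\exp(6)$. This bound does not depend on $m$.

Add to the letter of each oriented edge the colours of its initial and terminal vertices. This preserves (L1) and (L2). By (L1), two paths with the same label and $v_0\ne w_0$ satisfy $v_i\ne w_i$ for all $i$. So (L3) holds. \qed

\medskip
Let $\IF$ be the free group on $S$. For $I\subseteq\IN$, let $\Gamma_I$ be the quotient of $\IF$ by the labels of the closed paths in the graphs $X_m$, $m\in I$. Its Cayley graph has edges from $x$ to $xs$ and is bipartite. We write $d$ for its metric and $|x|=d(e,x)$. For $m\in I$, the image $\Theta$ of a label-preserving map from $X_m$ to the Cayley graph is a {\bf relator of type $m$}, and we put $\kappa(\Theta)=\kappa_m$.

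The next result collects standard facts of graphical small cancellation theory.

\begin{theorem}\label{sc}
The following hold in the Cayley graph of $\Gamma_I$.
\begin{itemize}
\item[{\rm (a)}] Every label-preserving map of $X_m$, $m\in I$, is an isometric embedding with convex image.
\item[{\rm (b)}] If relators $\Theta,\Theta'$ share a reduced path of length at least $\min\{\kappa(\Theta),\kappa(\Theta')\}/20$, then $\Theta=\Theta'$.
\item[{\rm (c)}] Let $\beta\ne\beta'$ be geodesics with the same endpoints and no other common vertex. There are relators $\Theta_1,\dots,\Theta_k$ and decompositions $\beta=\beta_1\cdots\beta_k$, $\beta'=\beta'_1\cdots\beta'_k$ such that $\beta_i,\beta_i'$ lie in $\Theta_i$ and have length more than $2\kappa(\Theta_i)/5$. The label of $\beta\beta'^{-1}$ is a consequence of the relations read in the $\Theta_i$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} Part (a) is \cite[Lemma 2.15]{GS}. In (b), the two lifts of the path coincide by (L2), so the two label-preserving maps coincide.

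For (c), take a reduced diagram for $\beta\beta'^{-1}$. By Strebel's classification of bigons (\cite{St}; see \cite[Section 2]{GS}), it is a single face or a row of faces, in which consecutive faces share one interior arc joining $\beta$ to $\beta'$. Let $\beta_i,\beta_i'$ be the boundary sides of the $i$th face. This face maps to a simple closed path in a relator $\Theta_i$. By (L2), its interior arcs have total length $r<\kappa(\Theta_i)/10$. Since $\beta_i$ is geodesic, $\kappa(\Theta_i)\le|\beta_i|+|\beta_i'|+r\le2|\beta_i'|+2r$. The same holds with the two sides exchanged. \qed

\medskip
In particular, the Cayley graph has no multiple edges. For each $x\ne e$ in $\Gamma_I$, choose a neighbour $p(x)$ with $|p(x)|=|x|-1$, and put $p(e)=e$. This defines a spanning tree. Let $\gamma_x$ be the geodesic from $x$ to $e$ in this tree.

Let $x,y$ be adjacent, and let $w$ be the first common vertex of $\gamma_x$ and $\gamma_y$. Suppose $w\notin\{x,y\}$. Since $|x|-|y|=\pm1$, the edge $xy$ and the two paths to $w$ form a bigon as in Theorem \ref{sc}(c). Hence the initial segments of $\gamma_x$ and $\gamma_y$ ending at $w$ decompose as $\beta_1\cdots\beta_k$ and $\beta'_1\cdots\beta'_k$, where
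\begin{equation}\label{ladder}
\beta_i,\beta_i'\subseteq\Theta_i\qquad\hbox{and}\qquad\kappa(\Theta_i)/3\le|\beta_i|,|\beta_i'|\le2\kappa(\Theta_i).
\end{equation}
We call this the {\bf ladder} of $x$ and $y$.

\begin{lemma}\label{words}
\begin{itemize}
\item[{\rm (a)}] If $I$ and $J$ contain the same indices $m$ with $\kappa_m\le3R$, then the same words of length at most $2R$ are trivial in $\Gamma_I$ and $\Gamma_J$.
\item[{\rm (b)}] If $m\notin I$, then every reduced path in $X_m$ has a label that is geodesic in $\Gamma_I$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} (a) A loop at $e$ of length at most $2R$ stays in the ball of radius $R$. Using the spanning tree, write it as a product of conjugates of bigons with sides of length at most $R$. By Theorem \ref{sc}(c), these involve only relators with $\kappa(\Theta)\le3R$.

(b) Suppose not, and take the shortest non-geodesic initial segment of the corresponding path in the Cayley graph. It consists of a geodesic $\beta$ from $e$ to some $y$, followed by an edge to a vertex $x$ with $|x|=|y|-1$. The path is reduced, so $x$ is not on $\beta$. Thus $\beta$ and a geodesic from $e$ to $y$ through $x$ end with a bigon. By Theorem \ref{sc}(c), $\beta$ contains a path of length more than $2\kappa_{m'}/5$ in a relator of some type $m'\in I$. Its label occurs in both $X_m$ and $X_{m'}$, contrary to (L2). \qed

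\medskip
The set $I$ can be recovered from the matricial ranges of the generators of $C_r^*(\Gamma_I)$. Tests of the following kind are familiar from the study of non-exactness; see \cite{Wa,Sa}. Define $v_{m,s}$ on $\ell_2(X_m)$ by $(v_{m,s}\xi)(x)=\xi(x')$ if an edge labelled $s$ leads from $x$ to $x'$, and $(v_{m,s}\xi)(x)=0$ otherwise. It is a contraction by (L1). For a tuple $\ba=(a_s)_{s\in S}$ in a C*-algebra, put
$$\Delta_m(\ba)=\sum_{s\in S}(a_s\otimes v_{m,s}+a_s^*\otimes v_{m,s}^*).$$
We write $\lambda^I$ for the regular representation of $\Gamma_I$, and also for the tuple $(\lambda^I_s)_{s\in S}$.

\begin{lemma}\label{test}
If $m\notin I$, then $\|\Delta_m(\lambda^I)\|=2\sqrt5<6$. If $m\in I$ and $\Theta$ is a relator of type $m$, then $\Delta_m(\lambda^I)$ has an eigenvector in $\ell_2(\Theta)\otimes\ell_2(X_m)$ with eigenvalue $6$.
\end{lemma}

\noindent{\it Proof.} $\Delta_m(\lambda^I)$ is the adjacency operator of the covering of $X_m$ with vertex set $\Gamma_I\times X_m$, in which an edge labelled $s$ from $x$ to $x'$ lifts to edges from $(y,x)$ to $(ys,x')$. If $m\notin I$, this graph is a $6$-regular forest by Lemma \ref{words}(b). If $m\in I$, the graph of the embedding $X_m\to\Theta$ is a finite component, and we take its indicator function. \qed

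\medskip
Call $x$ {\bf deep} in a relator $\Theta$ if $\gamma_x$ begins with a path of length at least $\kappa(\Theta)/4$ in $\Theta$. By Theorem \ref{sc}(b), there is at most one such relator, denoted by $\Theta(x)$. Let $Y$ be the set of deep vertices, and let
$$Y_k=\{x\in Y:\kappa(\Theta(x))\ge k\}.$$

\begin{lemma}\label{deep}
\begin{itemize}
\item[{\rm (a)}] In a ladder {\rm (\ref{ladder})}, the initial vertices of $\beta_i$ and $\beta_i'$ are deep in $\Theta_i$. As $v$ runs over the deep vertices of $\gamma_x$ up to and including the initial vertex of $\beta_i$, the relators $\Theta(v)$ are exactly $\Theta_1,\dots,\Theta_i$. The same is true for $\gamma_y$ and $\beta_i'$.
\item[{\rm (b)}] If $k\ge20\cdot12^R$, $x,y\in Y_k$ and $d(x,y)\le R$, then $\Theta(x)=\Theta(y)$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} (a) The first assertion is clear from (\ref{ladder}). Let $v$ lie on $\beta_l$ with $l<i$, and let $\gamma_v$ begin with a path $\beta$ of length at least $\kappa(\Theta)/4$ in $\Theta$. Either $\beta$ contains $\beta_{l+1}$, or it lies in $\beta_l\beta_{l+1}$ and shares half its length with one of them. By Theorem \ref{sc}(b), $\Theta\in\{\Theta_l,\Theta_{l+1}\}$.

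(b) Parametrize $\gamma_x$ by the distance from $x$, and let $\kappa=\kappa(\Theta)$. Say that $x$ {\it reaches $\Theta$ within $t$} if a segment $[a,b]$ of $\gamma_x$ lies in $\Theta$, where $a\le t$ and $b\ge\kappa/4-t$. We claim that if this holds with $1\le t\le\kappa/20$, then every neighbour $y$ of $x$ reaches $\Theta$ within $12t$.

Let $w$ be the first common vertex of $\gamma_x$ and $\gamma_y$. If $d(x,w)\le2t$, then the segment $[2t,b]$ of $\gamma_x$ also lies on $\gamma_y$, with parameters shifted by one, and the claim holds. Otherwise, choose in the ladder the side $\beta_i=[a',b']$ with $a'\le2t<b'$. If $b\le b'$, then $\beta_i$ and $[a,b]$ overlap in length at least $\kappa/4-3t\ge\kappa/10$. If $b>b'$, they overlap in length at least
$$\min\{b'-a',b'-t\}\ge|\beta_i|/2\ge\kappa(\Theta_i)/6.$$
In both cases $\Theta_i=\Theta$. By (\ref{ladder}), the side $\beta_i'$ starts at distance at most $6a'\le12t$ from $y$ and has length at least $\kappa/3$. This proves the claim.

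Now let $x,y$ be as in (b). Since $x$ reaches $\Theta(x)$ within $1$, the vertex $y$ reaches $\Theta(x)$ within $t=12^R$. Let $\kappa'\ge20t$ be the smaller of $\kappa(\Theta(x))$ and $\kappa(\Theta(y))$. Then $\gamma_y$ contains a path in $\Theta(x)\cap\Theta(y)$ of length at least $\kappa'/4-2t>\kappa'/20$. So the two relators coincide. \qed

\section{The reduced group C*-algebras}

Throughout this section, $\omega$ is a free ultrafilter on $\IN$. Given sets $J_i\subseteq\IN$ and Hilbert spaces $\cH_i$, let $J=\lim_\omega J_i$ in $2^{\IN}$ and $\Gamma=\Gamma_J$. Form the Hilbert space ultraproduct
$$\cH_\omega=\prod_\omega\ell_2(\Gamma_{J_i},\cH_i).$$
The regular representations give a unitary representation $u$ of $\IF$ on $\cH_\omega$. It factors through $\Gamma$ by Lemma \ref{words}(a).

Let $\Omega=\bigsqcup_i\Gamma_{J_i}$, and regard $Y$ and $Y_k$ as subsets of $\Omega$. The algebra $\ell_\infty(\Omega)$ acts by multiplication and generates an abelian von Neumann algebra $\cL$. We write $\chi_W\in\cL$ for the projection given by $W\subseteq\Omega$. Note that $\alpha_s(\varphi)(x)=\varphi(xs)$ for $\varphi\in\ell_\infty(\Omega)$. The algebra $\cD=\prod_i\cB(\cH_i)$ acts on $\cH_\omega$ by a representation $\rho$ that commutes with $u$ and $\cL$. Put
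$$P_\infty=\inf_k\chi_{Y_k},\qquad P_0=1-\sup_{g\in\Gamma}\alpha_g(P_\infty).$$
Thus $\cH_\omega$ is spanned by $P_0\cH_\omega$ and the translates of $P_\infty\cH_\omega$. We treat these two parts separately. The first lemma is related to the hyperfiniteness of boundary actions studied in \cite{KOO}.

\begin{lemma}\label{p0}
The invariant projection $P_0$ is amenable.
\end{lemma}

\noindent{\it Proof.} The representation of $\ell_\infty(\Omega)$ has a spectral measure on the compact space $Z$ of ultrafilters on $\Omega$ that project to $\omega$. The group $\Gamma$ acts on $Z$ on the right. The projection $P_0$ corresponds to the invariant Borel set
$$Z_0=\{z\in Z:\hbox{for each } g\in\Gamma \hbox{ there is } k \hbox{ with } Y_k\notin zg\}.$$
We will construct Borel maps $q_n$ from $Z_0$ to the probability measures on $\Gamma$ such that
\begin{equation}\label{qn}
\|q_n(z)-s\,q_n(zs)\|_1\to0\qquad(z\in Z_0,\ s\in S).
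\end{equation}
By the triangle inequality, (\ref{qn}) then holds for all $s\in\Gamma$. By bounded convergence, the operators $\eta_n(g)$ given by the functions $z\mapsto q_n(z)(g)$ satisfy (\ref{reiter}).

Fix $z\in Z_0$, and say ``most $x$'' for ``all $x$ in some member of $z$''. By Lemma \ref{words}(a), for each radius and most $x$, the labelled ball about $x$ is identified with the ball about $e$ in $\Gamma$. We write this identification as $y\mapsto x^{-1}y$.

Let $r_j(z)\in\Gamma$ be the value of $x^{-1}p^j(x)$ for most $x$. If $p^j(x)\in Y$ for most $x$, then the girth of $\Theta(p^j(x))$ is bounded for most $x$, because $z\in Z_0$. In that case $x^{-1}\Theta(p^j(x))$ equals a fixed finite set $\Theta^j(z)\subseteq\Gamma$ for most $x$. These data are locally constant on $Z_0$. Let $\Lambda(z)$ be the list of the distinct sets $\Theta^j(z)$, in order of first appearance.

If $\Lambda(z)$ is infinite, let $q_n(z)$ be the average of the uniform measures on its first $n$ members. If $\Lambda(z)$ is finite, let $q_n(z)=\frac1n\sum_{j<n}\delta_{r_j(z)}$. These maps are Borel. To prove (\ref{qn}), let $w(x)$ be the first common vertex of $\gamma_x$ and $\gamma_{xs}$.

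Suppose that $d(x,w(x))$ is bounded for most $x$. Then there are $a,b$ with $r_{j+a}(z)=s\,r_{j+b}(zs)$ for all $j\ge0$, and likewise for the sets $\Theta^j$. So the lists $\Lambda(z)$ and $s\Lambda(zs)$ are both finite or both infinite. In either case, the two averages in (\ref{qn}) have at least $n-\max\{a,b\}$ terms in common.

Suppose that $d(x,w(x))\to\infty$ along $z$, and consider the ladder of $x$ and $xs$. We claim that, for each $i$, it has more than $i$ faces, and the first $i$ of them have bounded girth, for most $x$. Assume this for $i-1$. Then the initial vertex of $\beta_i$ is at bounded distance from $x$, and is deep in $\Theta_i$. As $z\in Z_0$, the girth of $\Theta_i$ is bounded. Hence $\beta_i$ has bounded length and does not end at $w(x)$. This proves the claim.

So $x^{-1}\Theta_i$ has a fixed value $\Theta_i^*$ for most $x$. By Lemma \ref{deep}(a), both $\Lambda(z)$ and $s\Lambda(zs)$ equal the sequence $(\Theta_i^*)$ with repetitions deleted. This list is infinite, since its members are finite sets that cover the distinct points $r_j(z)$. Thus $q_n(z)=s\,q_n(zs)$. \qed

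\begin{lemma}\label{pinf}
Every unit vector $\xi\in P_\infty\cH_\omega$ is represented by vectors $\xi_i$ of norm at most $1$, with finite supports $\Omega_i\subseteq Y\cap\Gamma_{J_i}$, such that for each $g\in\IF$ and $\omega$-almost every $i$,
\begin{equation}\label{same}
x,xg\in\Omega_i\quad\Longrightarrow\quad\Theta(x)=\Theta(xg).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Take representatives of norm at most $1$. Let $k_i$ be the largest $k\le i$ with $\|(1-\chi_{Y_k})\xi_i\|\le1/k$. Then $k_i\to\infty$ along $\omega$. Restrict $\xi_i$ to a large finite subset of $Y_{k_i}$, and apply Lemma \ref{deep}(b). \qed

\medskip
We can now compare the groups $\Gamma_I$. The essential point is that $n$ below does not depend on the coefficients $b_g$ or on the space where they act.

\begin{theorem}\label{compare}
For every finite set $F\subseteq\IF$ and $\ep>0$ there is $n$ with the following property. If $J\subseteq I$ and $J\cap[1,n]=I\cap[1,n]$, then
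$$\Big\|\sum_{g\in F}\lambda_g^J\otimes b_g\Big\|\le(1+\ep)\Big\|\sum_{g\in F}\lambda_g^I\otimes b_g\Big\|$$
for all Hilbert space operators $b_g$.
\end{theorem}

\noindent{\it Proof.} Suppose not. Then there are sets $J_i\subseteq I_i$ that agree on $[1,i]$, and operators $b_{g,i}\in\cB(\cH_i)$, violating the inequality. For large $i$, the two groups identify the same elements of $F$. So, after collecting terms and scaling, we may assume that
$$\|b_{g,i}\|\le1,\qquad\Big\|\sum\lambda_g^{I_i}\otimes b_{g,i}\Big\|=1,\qquad\Big\|\sum\lambda_g^{J_i}\otimes b_{g,i}\Big\|>1+\ep.$$
Let $b_g=(b_{g,i})_i\in\cD$ and $y=\sum u_g\rho(b_g)$. Then $\|y\|\ge1+\ep$. We show that $\|y\|\le1$.

By Lemmas \ref{amen} and \ref{p0}, $\|yP_0\|\le\|\sum\lambda_g^J\otimes\rho(b_g)\|$, where $J=\lim_\omega J_i=\lim_\omega I_i$. The compression of the last operator to a ball in $\Gamma$ has norm equal to the limit along $\omega$ of the norms of the corresponding compressions of $\sum\lambda_g^{I_i}\otimes b_{g,i}$. Hence $\|yP_0\|\le1$.

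Let $\xi\in P_\infty\cH_\omega$ be a unit vector, represented as in Lemma \ref{pinf}. Write $\xi_i=\sum_\Theta\xi_{i,\Theta}$ according to the value of $\Theta(x)$. Since $J_i\subseteq I_i$, the quotient map $\Gamma_{J_i}\to\Gamma_{I_i}$ is isometric on each relator $\Theta$. Use it to move $\xi_{i,\Theta}$ to a vector $\xi'_{i,\Theta}\in\ell_2(\Gamma_{I_i},\cH_i)$.

Fix $g\in\IF$. For large $i$ and $x,x'\in\Theta$, the equation $x'=xg$ holds in one group if and only if it holds in the other. Indeed, in either case $d(x,x')\le|g|$, so the equation is a relation of length at most $2|g|$. Together with (\ref{same}), this gives
$$\la u_g\rho(b)\xi,\xi\ra=\lim_\omega\sum_\Theta\la(\lambda_g^{I_i}\otimes b_i)\xi'_{i,\Theta},\xi'_{i,\Theta}\ra\qquad(g\in\IF,\ b=(b_i)\in\cD).$$
So the cyclic representation of the $*$-algebra $\IC[\IF]\odot\cD$ generated by $\xi$ is contained in an ultraproduct of multiples of its representations on $\ell_2(\Gamma_{I_i},\cH_i)$. Hence $y$ has norm at most $1$ on this cyclic subspace. These subspaces span $(1-P_0)\cH_\omega$, so $\|y\|\le1$, a contradiction. \qed

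\medskip
For local reflexivity we need more information on vectors supported on relators. It comes from a ball-growing argument combined with (L3).

Let $\Omega_0\subseteq Y$ be a finite subset of $\Gamma_I$, with positive weights $\mu(x)$ of total mass at most $1$. For $x\in\Omega_0$, put
$$B(x,r)=\{y\in\Omega_0:\Theta(y)=\Theta(x),\ d(x,y)\le r\},\qquad V(x,r)=\mu(B(x,r)).$$
For $j\ge1$, call $x$ {\bf $j$-flat} if $V(x,4^{j+1})\le2^jV(x,4^j)$. Let $\ep_n=\sum_{j\ge n}j2^{1-j}$, so that $\ep_n\to0$.

\begin{lemma}\label{carve}
For each $n\ge1$ there is an equivalence relation $\sim$ on $\Omega_0$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] If $x$ is $j$-flat and $j\ge n$, then the class of $x$ lies in $B(x,5\cdot4^j)$.
\item[{\rm (b)}] The points $x$ whose class does not contain $B(x,n)$ have total mass at most $\ep_n$.
\item[{\rm (c)}] Let $1\le l\le n$, and let $W$ be the set of points that are not $j$-flat for any $j$ with $l\le j<n$. Then
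$$\sum_{g\in\Gamma_I}\Big(\sum_{x\in W,\ xg\sim x}\sqrt{\mu(x)\mu(xg)}\Big)^2\le l+5.$$
\end{itemize}
\end{lemma}

\noindent{\it Proof.} For each $j\ge n$, choose a maximal family of $j$-flat points $v$ with disjoint balls $B(v,4^j)$. Every $j$-flat point lies in one of the balls $B(v,2\cdot4^j)$.

For each such $v$, consider the shells $B(v,r+j)\setminus B(v,r-j)$, where $r$ is an integer with $2\cdot4^j\le r<3\cdot4^j$. They lie in $B(v,4^{j+1})$, and each point belongs to at most $2j$ of them. So we can choose $r$ such that the shell has mass at most
$$2j4^{-j}V(v,4^{j+1})\le j2^{1-j}V(v,4^j).$$
Summing over $v$ and $j$, the chosen shells have total mass at most $\ep_n$.

Let $x\sim y$ mean that $x$ and $y$ belong to the same chosen balls $B(v,r)$, for all $j\ge n$. Then (a) is immediate. If $x$ lies in no chosen shell, then its class contains $B(x,n)$, which gives (b). Every point is $j$-flat for large $j$. Hence $x\sim y$ implies $\Theta(x)=\Theta(y)$.

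For (c), let $D_g=\{x\in W:xg\sim x\}$. We claim that the balls $B(x,16|g|)$, $x\in D_g$, are disjoint. This is clear if $g=e$, and for points with different relators. Suppose $g\ne e$, and that $x\ne x'$ in $D_g$ have the same relator $\Theta$. Then $xg,x'g\in\Theta$. By convexity, a geodesic word for $g$ is read in $\Theta$ from both $x$ and $x'$. So $d(x,x')>32|g|$ by (L3), proving the claim.

Thus $\sum_{x\in D_g}V(x,16|g|)\le1$, and the Cauchy-Schwarz inequality gives
$$\Big(\sum_{x\in D_g}\sqrt{\mu(x)\mu(xg)}\Big)^2\le\sum_{x\in D_g}\frac{\mu(x)\mu(xg)}{V(x,16|g|)}.$$
Summing over $g$, we see that it suffices to prove, for $x\in W$, that
$$\sum_{y\sim x}\frac{\mu(y)}{V(x,16\,d(x,y))}\le l+5.$$
Let $j^*$ be the least $j\ge l$ for which $x$ is $j$-flat. Then $j^*\ge n$, so the class of $x$ lies in $B(x,4^{j^*+2})$. The terms with $d(x,y)\le1$ contribute at most $2$. The terms with $4^{j-1}<d(x,y)\le4^j$ contribute at most $V(x,4^j)/V(x,4^{j+1})$. This ratio is at most $1$ for every $j$, and is less than $2^{-j}$ for $l\le j<j^*$. The total is at most $2+(l-1)+1+3=l+5$. \qed

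\medskip
When $I$ is infinite, $\Gamma_I$ contains expanders and is not exact \cite{Os}. So the next theorem gives further examples of the phenomenon discovered in \cite{ZD2}.

\begin{theorem}\label{lr}
For every $I\subseteq\IN$, the algebra $\cA=C_r^*(\Gamma_I)$ is locally reflexive.
\end{theorem}

\noindent{\it Proof.} Let $\cC$ be separable and unital. Take $J_i=I$ for all $i$, and let every $\cH_i$ be the space of one faithful representation of $\cC$ of infinite multiplicity. We obtain commuting representations $\sigma,\rho$ of $\cA,\cC$ on $\cH_\omega$, with $\sigma(\lambda_g)=u_g$. Each state of $\cA\otimes\cC$ is a weak* limit of a sequence of vector states on $\ell_2(\Gamma,\cH_i)$, and hence is a vector state on $\cH_\omega$. By Lemma \ref{tame}, it suffices to prove that all vectors in $\cH_\omega$ are tame.

By Lemmas \ref{tame}(c) and \ref{amen}, the range of an amenable projection consists of tame vectors. This applies to $P_0$. As the tame vectors form a closed invariant subspace, it remains to consider a unit vector $\xi\in P_\infty\cH_\omega$.

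Represent $\xi$ as in Lemma \ref{pinf}, and give $\Omega_i$ the weights $\mu(x)=\|\xi_i(x)\|^2$. Let $F_j\in\cL$ be the projection given by the $j$-flat points of all the sets $\Omega_i$, and put
$$G_l=\inf_{j\ge l}(1-F_j),\qquad F_\infty=\inf_n\sup_{j\ge n}F_j.$$
Then $G_l$ increases to $1-F_\infty$. We show that $F_\infty\xi$ and all the vectors $G_l\xi$ are tame.

Let $\sim_n$ be the relation given by Lemma \ref{carve} on each $\Omega_i$. For $s\in\Gamma$, let $C_{n,s}$ be the set of $x$ such that $x,xs\in\Omega_i$ for some $i$, but $x\not\sim_nxs$. By (\ref{same}) and Lemma \ref{carve}(b),
\begin{equation}\label{cut}
\|\chi_{C_{n,s}}\xi\|^2\le\ep_n\qquad(n\ge|s|).
\end{equation}

\medskip\noindent{\it The vector $F_\infty\xi$.} Let $E$ be the smallest projection in $\cL$ that fixes $\xi$, and let $P=EF_\infty$. Note that $E$ is dominated by the projection of $\bigsqcup_i\Omega_i$. Choose a base point in every $\sim_n$-class. Let $e_n(g)\in\cL$ be the projection given by the points $x$ whose class has base point $xg$. For fixed $n$, these projections are orthogonal. By Lemma \ref{carve}(a), $\sum_ge_n(g)\ge F_j$ for all $j\ge n$. So $\eta_n(g)=Pe_n(g)$ satisfies $\sum_g\eta_n(g)=P$.

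At a point $x$ with $x\sim_nxs$, the functions $\alpha_s(e_n(g))$ and $e_n(sg)$ agree. Hence
$$P\alpha_s(P)\sum_g|\alpha_s(\eta_n(g))-\eta_n(sg)|\le2E\chi_{C_{n,s}}.$$
The right side tends strongly to $0$ by (\ref{cut}), since $\cL'\xi$ is dense in the range of $E$. Thus $P$ is amenable, and $F_\infty\xi=P\xi$ is tame.

\medskip\noindent{\it The vectors $G_l\xi$.} Let $\cM=\cA''\subseteq\cB(\ell_2(\Gamma))$. For $a\in\cM$, the matrix entry $\hat a(g)=\la a\delta_{xg},\delta_x\ra$ does not depend on $x$, and $\sum_g|\hat a(g)|^2=\|a\delta_e\|^2$. For $n\ge l$, let $W_n\subseteq\bigsqcup_i\Omega_i$ be the set of points that are not $j$-flat for any $j$ with $l\le j<n$. Define functionals on $\cM\odot\cC$ by
$$f_{n,i}(y)=\sum_C\la y\,\chi_{C\cap W_n}\xi_i,\ \chi_{C\cap W_n}\xi_i\ra,$$
where $C$ runs over the $\sim_n$-classes in $\Omega_i$. They are contractive for the minimal norm. Moreover
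$$f_{n,i}(a\otimes b)=\sum_g\hat a(g)\sum_{\substack{x,xg\in W_n\cap\Omega_i\\ xg\sim_nx}}\la b\,\xi_i(xg),\xi_i(x)\ra.$$
So Lemma \ref{carve}(c) gives
\begin{equation}\label{l2}
|f_{n,i}(a\otimes b)|\le\sqrt{l+5}\,\|a\delta_e\|\,\|b\|.
\end{equation}

Let $f=\lim_{n\to\omega}\lim_{i\to\omega}f_{n,i}$, pointwise. It is contractive for the minimal norm and satisfies (\ref{l2}). In particular, $f(\,\cdot\otimes b)$ is normal on $\cM$ for each $b$. By (\ref{cut}), for $n\ge|g|$,
$$\Big|\lim_{i\to\omega}f_{n,i}(\lambda_g\otimes b)-\la u_g\rho(b)\chi_{W_n}\xi,\chi_{W_n}\xi\ra\Big|\le\|b\|\sqrt{\ep_n}.$$
Since $\chi_{W_n}\xi\to G_l\xi$, the functional $f$ agrees on $\cA\odot\cC$ with the vector functional of $G_l\xi$. Let $\theta:\cA^{**}\to\cM$ be the normal extension of the inclusion. By normality,
$$\la\bar\sigma(x)\rho(b)G_l\xi,G_l\xi\ra=f(\theta(x)\otimes b)\qquad(x\in\cA^{**},\ b\in\cC).$$
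The right side is bounded for the minimal norm, so $G_l\xi$ is tame. \qed

\section{Preservation problems}

For a nonempty closed set $\cF\subseteq2^{\IN}$, let $\cA_\cF$ be the separable C*-subalgebra of $\prod_{I\in\cF}C_r^*(\Gamma_I)$ generated by $C(\cF)$ and the unitaries $\lambda_g=(\lambda_g^I)_{I\in\cF}$, $g\in\IF$. We write $a(I)$ for the $I$th coordinate of $a$. Call $I\in\cF$ {\bf locally maximal} if some neighbourhood of $I$ in $\cF$ consists of subsets of $I$.

\begin{theorem}\label{field}
The algebra $\cA_\cF$ is locally reflexive if and only if every point of $\cF$ is locally maximal.
\end{theorem}

\noindent{\it Proof.} Suppose every point is locally maximal. For each $I\in\cF$, choose $n$ such that all members of $\cF$ that agree with $I$ on $[1,n]$ are subsets of $I$. The pair $(n,I\cap[1,n])$ determines $I$, so $\cF$ is countable. Hence every representation of $\cA_\cF\otimes\cC$ is a direct sum of representations $\Pi_I$, $I\in\cF$, in which $C(\cF)$ acts by evaluation at $I$.

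Let $y=\sum_k\varphi_k\lambda_{g_k}\otimes b_k$ be a finite sum with locally constant $\varphi_k\in C(\cF)$, and let $\ep>0$. If $U$ is a small enough clopen neighbourhood of $I$ in $\cF$, then Theorem \ref{compare} gives
$$\|\Pi_I(y)\|\le\|\chi_Uy\|=\sup_{J\in U}\|y(J)\|\le(1+\ep)\|y(I)\|.$$
Such elements $y$ are dense, so $\Pi_I$ factors through $C_r^*(\Gamma_I)\otimes\cC$. By Theorem \ref{lr}, its vectors are tame for $C_r^*(\Gamma_I)$, and hence for $\cA_\cF$. Thus $\cA_\cF$ is locally reflexive.

Conversely, suppose $I$ is not locally maximal. Choose $J_k\to I$ in $\cF$ and $m_k\in J_k\setminus I$. Let $\cJ$ be the ideal generated by the functions in $C(\cF)$ that vanish at $I$. If $\cA_\cF$ is locally reflexive, the operator system spanned by the $\lambda_s+\cJ$, $s\in S$, has a ucp lifting. Let $a_s$ be the image of $\lambda_s+\cJ$.

For each $k$, the sets omitting $m_k$ form a neighbourhood of $I$. So Lemma \ref{test} gives
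$$\|\Delta_{m_k}(\ba)\|\le\|\Delta_{m_k}((\lambda_s+\cJ)_s)\|\le2\sqrt5.$$
On the other hand, $a_s-\lambda_s\in\cJ$, so $\|a_s(J_k)-\lambda_s^{J_k}\|\to0$. Since $m_k\in J_k$, Lemma \ref{test} gives $\liminf_k\|\Delta_{m_k}(\ba)\|\ge6$, a contradiction. \qed

\medskip
Let $\Sigma$ be the set of nonempty finite sequences of positive integers. A {\bf tree} is a subset of $\Sigma$ that contains the nonempty initial segments of its members. For $b\in\IN^{\IN}$, let $b|k$ be the initial segment of length $k$. A tree is {\bf well-founded} if there is no $b$ such that it contains every $b|k$. We are ready for the main construction.

\begin{theorem}\label{main}
There are contractive matrices $T_t$, $t\in\Sigma$, with the following properties.
\begin{itemize}
\item[{\rm (a)}] For every nonempty well-founded tree $\cT$, the algebra $C^*(1,\bigoplus_{t\in\cT}T_t)$ is locally reflexive.
\item[{\rm (b)}] For every $b\in\IN^{\IN}$, the operator $\bigoplus_kT_{b|k}$ does not have the Smith-Ward property.
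\end{itemize}
\end{theorem}

\noindent{\it Proof.} Fix a bijection $m:\Sigma\to\IN$, and put
$$I(t)=\IN\setminus\{m(t'):t'\in\Sigma\hbox{ is a proper initial segment of }t\}.$$
Then $m(t)\in I(t)$. Choose a relator $\Theta_t$ of type $m(t)$ in $\Gamma_{I(t)}$, and let $h_t$ be multiplication on $\ell_2(\Gamma_{I(t)})$ by the function
$$x\mapsto\max\{0,\ 1-d(x,\Theta_t)/m(t)\}.$$
It has finite dimensional range $\cH_t$, equals $1$ on $\ell_2(\Theta_t)$, and satisfies $\|[h_t,\lambda_s^{I(t)}]\|\le1/m(t)$ for $s\in S$. Define a tuple $\ba_t$ on $\cH_t$ by
$$a_{t,s}=h_t\lambda_s^{I(t)}h_t|_{\cH_t}\qquad(s\in S).$$
Let $\bA_t$ consist of the real and imaginary parts of these matrices, and let $T_t=T(\bA_t)$, as in Lemma \ref{single}.

(a) Let $\cF$ consist of the sets $\IN\setminus m(C)$, where $C\subseteq\cT$ is a possibly empty tree that is totally ordered by extension. This set is closed, and contains $I(t)$ for every $t\in\cT$. As $\cT$ is well-founded, every such $C$ is finite. The members of $\cF$ that are disjoint from the finite set $m(C)$ form a neighbourhood of $\IN\setminus m(C)$ and are subsets of it. By Theorem \ref{field}, $\cA_\cF$ is locally reflexive.

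Represent $\cA_\cF$ on $\bigoplus_{t\in\cT}\ell_2(\Gamma_{I(t)})$ by evaluation at the points $I(t)$. The operator $h=\bigoplus_{t\in\cT}h_t$ commutes with $C(\cF)$. Its commutator with $\lambda_s$ is compact, being a direct sum of finite rank operators whose norms tend to $0$. By Lemma \ref{cone} and Theorem \ref{eh}(a), the unital C*-algebra generated by the operators $h\lambda_sh$ is locally reflexive. So is its quotient $C^*(1,\bigoplus_{t\in\cT}\bA_t)$. The algebra in (a) is contained in a matrix algebra over this one.

(b) Put $t_k=b|k$, $m_k=m(t_k)$ and $\ba=\bigoplus_k\ba_{t_k}$. If $k>j$, then $m_j\notin I(t_k)$. So $\|\Delta_{m_j}(\ba_{t_k})\|\le2\sqrt5$ by Lemma \ref{test}. The first $j$ summands have finite rank, and therefore
\begin{equation}\label{upper}
\|\Delta_{m_j}(\pi(\ba))\|\le2\sqrt5\qquad\hbox{for every }j.
\end{equation}
Since $h_{t_j}=1$ on $\Theta_{t_j}$, the same lemma gives $\|\Delta_{m_j}(\ba_{t_j})\|\ge6$. The compressions of a compact operator to the spaces $\cH_{t_j}$ tend to $0$ in norm. Hence
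\begin{equation}\label{lower}
\liminf_j\|\Delta_{m_j}(\ba+\bK)\|\ge6
\end{equation}
for every compact tuple $\bK$. By (\ref{upper}) and (\ref{lower}), the algebra $\pi(C^*(1,\ba))$ has no completely positive contractive lifting. Now apply Lemma \ref{single} to $\bigoplus_kT_{b|k}=T(\bigoplus_k\bA_{t_k})$. \qed

\medskip
A subset of a Polish space is {\bf analytic} if it is a continuous image of a Borel set, and {\bf coanalytic} if its complement is analytic. A coanalytic set is {\bf complete} if every coanalytic subset of the Cantor space is its preimage under a continuous map. The well-founded trees form a complete coanalytic subset of the compact space of all trees. In particular, they do not form an analytic set; see \cite[Sections 27 and 32]{Ke}.

Within the unit ball of $\cB(\cH)$, with the strong* topology, define
\begin{align*}
{\rm LR}&=\{T: C^*(1,T)\hbox{ is locally reflexive}\},\\
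{\rm SW}_{\oplus}&=\{T:\hbox{every direct summand of }T\hbox{ has the Smith-Ward property}\}.
\end{align*}
We have seen that ${\rm LR}\subseteq{\rm SW}_\oplus$.

\begin{theorem}\label{coan}
The set ${\rm LR}$ is complete coanalytic. No set $\cX$ with ${\rm LR}\subseteq\cX\subseteq{\rm SW}_\oplus$ is analytic. In particular, neither ${\rm LR}$ nor ${\rm SW}_\oplus$ is a Borel set.
\end{theorem}

\noindent{\it Proof.} Identify $\cH$ with the direct sum of the spaces on which the $T_t$ act. For a tree $\cT$, let $T_\cT$ have summand $T_t$ for $t\in\cT$, and summand $0$ otherwise. The map $\cT\mapsto T_\cT$ is continuous. By Theorem \ref{main}, $T_\cT\in{\rm LR}$ if $\cT$ is well-founded, and $T_\cT\notin{\rm SW}_\oplus$ otherwise. So the preimage of any $\cX$ as in the statement is the set of well-founded trees. It remains to show that the complement of LR is analytic.

By Lemma \ref{tame}, $T\notin{\rm LR}$ if and only if there are $n$ and contractions $T'$, $b_k$, $b_k'$, $x_k$ on $\cH$, $1\le k\le n$, satisfying the following conditions.
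\begin{itemize}
\item[(i)] The operators $T'$ and $T'^*$ commute with every $b_k'$, and
$$\Big\|\sum_jp_j(T')q_j(b_1',\dots,b_n')\Big\|\le\Big\|\sum_jp_j(T)\otimes q_j(b_1,\dots,b_n)\Big\|$$
for all finite families of $*$-polynomials $p_j,q_j$ with coefficients in $\mathbb Q+i\mathbb Q$.
\item[(ii)] Each $x_k$ belongs to $C^*(1,T')''$.
\item[(iii)] $\|\sum_kx_kb_k'\|>\|\sum_kx_k\otimes b_k\|$.
\end{itemize}
Indeed, (i) describes a representation of $C^*(1,T)\otimes C^*(1,b_1,\dots,b_n)$, and a failure of tameness involves only finitely many elements of $\cC$ and one separable cyclic subspace.

The norms above are lower semicontinuous functions of the data, so (i) and (iii) are Borel conditions. By Kaplansky's density theorem, (ii) says that $x_k$ can be approximated, on any finitely many basis vectors, by operators $p(T')$ of norm at most $2$ with $p$ a rational $*$-polynomial. This is also Borel. Thus the complement of LR is a countable union of projections of Borel sets. \qed

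\begin{remark}\label{exact}\rm
Exactness behaves differently. Let $P_n$ be finite rank projections increasing to $1$. By the local description of exactness \cite{Pi}, $C^*(1,T)$ is exact if and only if the following holds. For every space $E$ spanned by finitely many rational $*$-polynomials in $T$, and every rational $\ep>0$, there is $n$ such that
$$\|y\|\le(1+\ep)\|(1\otimes P_n)y(1\otimes P_n)\|\qquad\hbox{for all } q \hbox{ and all } y\in M_q(E).$$
This is a Borel condition on $T$. So is any condition obtained from inequalities between norms of matrix polynomials in $T$ by quantifying over countable sets. By Theorem \ref{coan}, such a condition cannot characterize local reflexivity, even if it also asserts the existence of a sequence of approximating maps described by operators on $\cH$. Moreover, if such a condition is satisfied whenever $C^*(1,T)$ is locally reflexive, then it is also satisfied by an operator with a direct summand that fails the Smith-Ward property.
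\end{remark}

\section{Related results}

Exactness passes from a C*-algebra to any other C*-algebra whose finite dimensional subspaces embed in it almost completely isometrically. Theorems \ref{compare} and \ref{field} show that this fails for local reflexivity.

\begin{theorem}\label{nonlocal}
There are separable unital C*-algebras $\cA$ and $\cE$ such that $\cA$ is locally reflexive, $\cE$ is not, and the following hold.
\begin{itemize}
\item[{\rm (a)}] $\cA$ is a direct summand of $\cE$.
\item[{\rm (b)}] For every finite dimensional subspace $E\subseteq\cE$ and $\ep>0$, there is a $*$-homomorphism $\theta:\cE\to\cA$ such that
$$\|y\|\le(1+\ep)\|({\rm id}\otimes\theta)(y)\|\qquad\hbox{for all } q\hbox{ and all } y\in M_q(E).$$
\end{itemize}
\end{theorem}

\noindent{\it Proof.} Let $I_k=\{k,k+1,\dots\}$ and $\cF=\{I_1,I_2,\dots\}\cup\{\emptyset\}$. The empty set is not locally maximal in $\cF$, so $\cA_\cF$ is not locally reflexive.

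Let $\cA$ be the unitization of the $c_0$-direct sum of countably many copies of each $C_r^*(\Gamma_{I_k})$. Every representation of $\cA\otimes\cC$ is a direct sum of representations in which $\cA$ acts through one of these algebras or through $\IC$. So $\cA$ is locally reflexive, by Theorem \ref{lr} and Lemma \ref{tame}. Put $\cE=\cA\oplus\cA_\cF$, and let
$$\theta_k:\cE\to\cA\oplus\bigoplus_{j\le k}C_r^*(\Gamma_{I_j})\cong\cA$$
be the identity on $\cA$ and evaluation at $I_1,\dots,I_k$ on $\cA_\cF$.

By a small perturbation, it suffices to prove (b) for $E=E_1\oplus E_2$, where $E_1\subseteq\cA$ and $E_2$ is spanned by finitely many elements $\varphi\lambda_g$ with $\varphi$ locally constant. For large $k$, these functions $\varphi$ are constant on $U=\{I_j:j\ge k\}\cup\{\emptyset\}$. Every $J\in U$ is a subset of $I_k$ and agrees with it on $[1,k-1]$. So, for large $k$, Theorem \ref{compare} gives $\|y(J)\|\le(1+\ep)\|y(I_k)\|$ for all $J\in U$ and all matrices $y$ over $E_2$. Thus we can take $\theta=\theta_k$. \qed

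\medskip
Kirchberg's description of the separable exact C*-algebras as the subquotients of one exact algebra \cite{K1} also has no analogue.

\begin{proposition}\label{nouniv}
For every separable unital locally reflexive C*-algebra $\cD$, there is a block diagonal operator $T$ such that $C^*(1,T)$ is locally reflexive but is not a quotient of a unital C*-subalgebra of $\cD$.
\end{proposition}

\noindent{\it Proof.} Let $\cX$ be the set of contractions $T$ for which there is $a\in\cD$ with $\|p(T)\|\le\|p(a)\|$ for all rational $*$-polynomials $p$. This set is analytic, and consists of those $T$ for which $C^*(1,T)$ is a quotient of a unital C*-subalgebra of $\cD$. By Theorem \ref{eh}(a), $\cX\subseteq{\rm LR}$. So the trees $\cT$ with $T_\cT\in\cX$ form an analytic set of well-founded trees. This set must omit some well-founded tree $\cT$, and we take $T=T_\cT$. \qed

\begin{remark}\rm
Theorem \ref{coan} is proved with bundles of reduced group C*-algebras. We do not know whether local reflexivity of $C_r^*(\Gamma)$ itself is a Borel condition on finitely generated groups $\Gamma$.
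\end{remark}

\end{document}
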